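\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\cc}{d_{cc}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[$N$-rectifiability of $C^1$ hypersurfaces]{A short proof of the
$N$-rectifiability of $C^1$ hypersurfaces in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cole and Pauls that every
$C^1$ hypersurface in the first Heisenberg group is countably
$N$-rectifiable. It requires no computation with the Carnot gauge, and
a brief volume count replaces the appeal to Balogh's theorem on
characteristic points.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns Lipschitz parameterizations of surfaces in the
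three dimensional Heisenberg group $\Hy$. We begin with notation. In
exponential coordinates $(x,y,z)$, the Lie algebra of $\Hy$ is spanned by
\[ X=\partial_x-\frac y2\,\partial_z,\qquad
   Y=\partial_y+\frac x2\,\partial_z,\qquad Z=\partial_z. \]
An absolutely continuous path is {\bf horizontal} if its velocity has
the form $aX+bY$ almost everywhere, and its length is then
$\int(a^2+b^2)^{1/2}$. The {\bf Carnot-Carath\'eodory distance}
$\cc(p,q)$ is the infimum of the lengths of horizontal paths from $p$
to $q$. Open balls $B(p,r)$ and the Hausdorff measure $\Ha^3_{cc}$ are
taken with respect to $\cc$. The rotation $\rho(x,y,z)=(-y,x,z)$
carries $X$ to $Y$ and $Y$ to $-X$, so it is an isometry.

We will compute in the coordinates $(x,y,t)$, where $t=z+xy/2$. This
change of variables preserves Lebesgue measure, and it gives
\[ X=\partial_x,\qquad Y=\partial_y+x\,\partial_t,\qquad Z=\partial_t. \]
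We write $|p-q|$ for the Euclidean distance in these coordinates.

Two standard facts about $\cc$ are needed (see \cite{Bel,NSW}). First,
$\cc$ induces the Euclidean topology, and for each bounded
$E\subset\R^3$ there is a constant $C$ such that
\begin{equation}\label{holder}
\cc(p,q)\le C\,|p-q|^{1/2}\qquad\text{for all } p,q\in E.
\end{equation}
(The exponent arises because the horizontal lift of a square of side
$\ell$ in the $xy$-plane changes $t$ by $\pm\ell^2$.) Second, left
translations have Jacobian $1$ and the dilation
$(x,y,t)\mapsto(rx,ry,r^2t)$ has Jacobian $r^4$, so there is a constant
$c>0$ such that
\begin{equation}\label{volume}
\operatorname{vol}B(p,r)=c\,r^4\qquad\text{for all } p\in\Hy,\ r>0.
\end{equation}

The model surface is the subgroup $N=\{(0,y,z)\}$. We denote its
points by $(y,z)$ and, as in \cite{CP}, give it the metric
\[ d_N((y_1,z_1),(y_2,z_2))=\left((y_1-y_2)^4+(z_1-z_2)^2\right)^{1/4}, \]
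which is comparable to the restriction of $\cc$ and has Hausdorff
dimension $3$. For this subgroup, Pauls' notion of rectifiability
\cite{Pauls,CP} reads as follows.

\begin{definition}
A set $S\subset\Hy$ is {\bf countably $N$-rectifiable} if
$\Ha^3_{cc}$-almost all of it is covered by the images of countably
many Lipschitz maps $(U_i,d_N)\to(\Hy,\cc)$, where each $U_i\subset N$
has positive measure.
\end{definition}

By a $C^1$ hypersurface we mean a two dimensional $C^1$ submanifold
$S$ of $\R^3$. A point of $S$ is {\bf characteristic} if both $X$ and
$Y$ are tangent to $S$ there. Such points are allowed in the theorem.

\begin{theorem}[Cole and Pauls \cite{CP}]\label{main}
Every $C^1$ hypersurface $S\subset\Hy$ is countably $N$-rectifiable.
\end{theorem}

The original proof has two parts. The characteristic points are
discarded by a theorem of Balogh \cite{Balogh}, which says that they
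form an $\Ha^3_{cc}$-null set (see \cite{Mag,MTV} for generalizations).
The rest of $S$ is parameterized by its horizontal curves. These are
obtained from a vector field that is merely continuous, and most of
\cite{CP} is spent estimating, in the Carnot gauge, how fast they
separate. Bigolin and Vittone \cite{BV} showed that the
parameterization is locally bi-Lipschitz. Di Donato, F\"assler and
Orponen \cite{DFO} gave another route to Theorem \ref{main}, by a
multiscale construction that also applies to rougher surfaces. Both of
these routes still need Balogh's theorem.

The proof below rests on two observations. First, where $X$ is
transverse to $S$, the surface has an equation $x=\phi(y,t)$, and its
horizontal curves come from the solutions of
$\theta'=\phi(y,\theta)$. They therefore depend on their initial
values in a \emph{Euclidean} Lipschitz way. Nothing finer is needed,
because the square root lost in \eqref{holder} is exactly the one that
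$d_N$ allows in the $z$ direction. Thus the normalization of the base
point, the construction of a transversal curve, the comparison lemma
and the gauge estimates of \cite{CP} can all be dropped. The map
itself is not new. It is that of \cite{CP}, written with the
characteristic flow as in \cite[Theorem 3.1]{BV} (see also
\cite[Section 1]{DFO}). The Lipschitz dependence of this flow on
initial values is classical, and is used in $\Hy$ in, for example,
\cite{NSC,GR}.

Second, the $r$-neighborhood of a compact set of characteristic points
lies in a slab of thickness $o(r)$ about $S$. By \eqref{volume} it has
room for only $o(r^{-3})$ disjoint balls of radius $r$, and this proves
the case of Balogh's theorem that we need. The count is the usual way
of bounding Hausdorff measure by Minkowski content
\cite[Chapter 5]{Mattila}, and the link between Carnot-Carath\'eodory
Minkowski content and the horizontal normal is known from the work of
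Monti and Serra Cassano \cite{MSC}. As a result, the whole proof uses
only \eqref{holder}, \eqref{volume}, calculus and the
Picard-Lindel\"of theorem.

\section{Proof of theorem \ref{main}}
We reduce the theorem to two statements about graphs.

\medskip\noindent
{\bf Claim 1:} {\em If $\phi\in C^1(\R^2)$ has compact support, there
is a map $\Psi$ of $N$ onto the surface $\{x=\phi(y,t)\}$ which is
Lipschitz from $d_N$ to $\cc$ on each square $[-n,n]^2$.}

\medskip\noindent
{\bf Claim 2:} {\em If $g\in C^1(\R^2)$, the characteristic points of
the surface $\{t=g(x,y)\}$ form an $\Ha^3_{cc}$-null set.}

\medskip
Let $p\in S$. If $X=\partial_x$ is not tangent to $S$ at $p$, then, by
the implicit function theorem and a cutoff, $S$ agrees near $p$ with a
surface as in Claim 1. If $Y$ is not tangent at $p$, the same is true
of $\rho(S)$ near $\rho(p)$. In either case a neighborhood of $p$ in
$S$ is covered by countably many Lipschitz images of squares in $N$.
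If both are tangent, then $Z=\partial_t$ is not, and $S$ agrees near
$p$ with a surface as in Claim 2. Since $S$ is second countable,
countably many neighborhoods of the first kind cover the
noncharacteristic points, and countably many of the second kind cover
the characteristic points. The latter points therefore form a null
set, and the theorem follows. It remains to prove the claims.

\medskip\noindent
{\em Proof of Claim 1:}
Let $L$ be a bound for $|\phi|$, $|\partial_y\phi|$ and
$|\partial_t\phi|$. By the Picard-Lindel\"of theorem, through each
point of the $yt$-plane there passes a unique solution of
\[ \theta'(y)=\phi(y,\theta(y)), \]
and it is defined on all of $\R$. Let $\theta_z$ be the solution with
$\theta_z(0)=z$ and, in the coordinates $(x,y,t)$, set
\[ \Psi(y,z)=\bigl(\theta_z'(y),\,y,\,\theta_z(y)\bigr). \]
The graphs of the $\theta_z$ fill the plane, so the image of $\Psi$ is
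$\{x=\phi(y,t)\}$. As $|\theta_z'|\le L$, the set $E=\Psi([-n,n]^2)$ is
bounded. Fix $(y_1,z_1)$ and $(y_2,z_2)$ in $[-n,n]^2$.

The path $y\mapsto\Psi(y,z)$ has velocity
$(\theta_z'',1,\theta_z')=\theta_z''X+Y$, so it is horizontal. Since
$|\theta_z''|=|\partial_y\phi+\phi\,\partial_t\phi|\le L+L^2$, we get
\begin{equation}\label{one}
\cc(\Psi(y_1,z_1),\Psi(y_2,z_1))\le(1+L+L^2)\,|y_1-y_2|.
\end{equation}
The difference $w=\theta_{z_1}-\theta_{z_2}$ satisfies $|w'|\le L|w|$,
and hence $|w|\le e^{Ln}|z_1-z_2|$ on $[-n,n]$. Since
$\Psi(y,z_1)-\Psi(y,z_2)=(w'(y),0,w(y))$, inequality \eqref{holder}
gives
\begin{equation}\label{two}
\cc(\Psi(y_2,z_1),\Psi(y_2,z_2))
\le C\bigl((1+L)e^{Ln}\bigr)^{1/2}\,|z_1-z_2|^{1/2}.
\end{equation}
Both $|y_1-y_2|$ and $|z_1-z_2|^{1/2}$ are at most
$d_N((y_1,z_1),(y_2,z_2))$, so adding \eqref{one} and \eqref{two}
proves the claim. \qed

\medskip\noindent
{\em Proof of Claim 2:}
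Put $f=t-g(x,y)$. The characteristic set is $\{f=Xf=Yf=0\}$. It is
closed, so it suffices to show that each nonempty compact subset $K$
of it is null. Let
\[ K_r=\bigcup_{p\in K}B(p,r),\qquad
   \epsilon(r)=\sup_{K_r}\left((Xf)^2+(Yf)^2\right)^{1/2}. \]
Any open set containing $K$ contains $K_r$ for all small $r$. Hence
$\epsilon(r)\to0$ as $r\to0$, and for small $r$ the set $K_r$ lies over
a fixed disc in the $xy$-plane, of area $A$ say.

Each point of $K_r$ is reached from $K$ by a horizontal path of length
less than $r$, and such a path stays in $K_r$. Integrating the
derivative of $f$ along it shows that
$|t-g(x,y)|\le r\,\epsilon(r)$ on $K_r$. By Fubini's theorem,
\[ \operatorname{vol}K_r\le 2A\,r\,\epsilon(r). \]
By \eqref{volume}, any $m$ disjoint balls of radius $r$ centered in $K$
therefore satisfy $m\,c\,r^4\le2A\,r\,\epsilon(r)$. Choose such a family
with $m$ as large as possible. The concentric balls of radius $2r$ then
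cover $K$, and the cubes of their diameters add up to at most
\[ m\,(4r)^3\le\frac{128A}{c}\,\epsilon(r). \]
Letting $r\to0$ gives $\Ha^3_{cc}(K)=0$. \qed

\begin{thebibliography}{99}

\bibitem{Balogh} Z.~M. Balogh, \emph{Size of characteristic sets and
functions with prescribed gradient}, J. Reine Angew. Math. \textbf{564}
(2003), 63--83.

\bibitem{Bel} A. Bella\"{\i}che, \emph{The tangent space in
sub-Riemannian geometry}, in Sub-Riemannian Geometry, Progr. Math.
\textbf{144}, Birkh\"auser, 1996, 1--78.

\bibitem{BV} F. Bigolin and D. Vittone, \emph{Some remarks about
parametrizations of intrinsic regular surfaces in the Heisenberg
group}, Publ. Mat. \textbf{54} (2010), 159--172.

\bibitem{CP} D.~R. Cole and S.~D. Pauls, \emph{$C^1$ hypersurfaces of
the Heisenberg group are $N$-rectifiable}, Houston J. Math. \textbf{32}
(2006), 713--724; arXiv:math/0407223.

\bibitem{DFO} D. Di Donato, K. F\"assler and T. Orponen, \emph{Metric
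rectifiability of $\Hy$-regular surfaces with H\"older continuous
horizontal normal}, arXiv:1906.10215.

\bibitem{GR} G. Giovannardi and M. Ritor\'e, \emph{The Bernstein
problem for $(X,Y)$-Lipschitz surfaces in three-dimensional sub-Finsler
Heisenberg groups}, arXiv:2105.02179.

\bibitem{Mag} V. Magnani, \emph{Characteristic points, rectifiability
and perimeter measure on stratified groups}, J. Eur. Math. Soc.
\textbf{8} (2006), 585--609.

\bibitem{MTV} V. Magnani, J.~T. Tyson and D. Vittone, \emph{On
transversal submanifolds and their measure}, arXiv:1211.6607.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in
Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MSC} R. Monti and F. Serra Cassano, \emph{Surface measures in
Carnot-Carath\'eodory spaces}, Calc. Var. Partial Differential
Equations \textbf{13} (2001), 339--376.

\bibitem{NSW} A. Nagel, E.~M. Stein and S. Wainger, \emph{Balls and
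metrics defined by vector fields I: Basic properties}, Acta Math.
\textbf{155} (1985), 103--147.

\bibitem{NSC} S. Nicolussi and F. Serra Cassano, \emph{The Bernstein
problem for Lipschitz intrinsic graphs in the Heisenberg group},
arXiv:1809.04586.

\bibitem{Pauls} S.~D. Pauls, \emph{A notion of rectifiability modeled
on Carnot groups}, Indiana Univ. Math. J. \textbf{53} (2004), 49--81.

\end{thebibliography}

\end{document}
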